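\documentclass[fontsize=12pt,a4paper,headings=normal,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\inertia}{inertia}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Mass action systems: periodic orbits without global Hopf bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
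\maketitle

\begin{abstract}
A theorem of Vassena derives periodic oscillations in a mass action system from a change of inertia of $AD$, where $A$ is an invertible matrix determined by the steady-state fluxes and $D$ is positive diagonal. Its proof rests on the theory of global Hopf bifurcation. We give a short elementary proof, based on the argument principle, the discriminant of a quadratic, and the implicit function theorem. The change of inertia must be a net change of stability: a network with four species shows that the printed statement is false for a mere loss of hyperbolicity. We prove the theorem under a sharp form of this hypothesis, which covers any two distinct hyperbolic inertias and both of Vassena's criteria. As a by-product, we answer his question on simple transverse crossings.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Imaginary eigenvalues are easier to find than periodic orbits. To pass from the former to the latter, the classical Hopf theorem asks for simplicity, nonresonance, and a transverse crossing, and these are hard to verify in a large reaction network. Vassena \cite[Theorem 5.2]{Vas} dispensed with all three for mass action systems. The Jacobian at a steady state has the form $AD$, where the positive diagonal matrix $D$ is free. His theorem asserts that periodic orbits exist if $A$ is invertible and
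\begin{equation}\label{eq:printed}
\inertia AD_1\neq\inertia AD_2
\end{equation}
for two choices $D_1,D_2$. The proof is an application of Fiedler's analytic global Hopf theorem \cite{Fie85}, which carries the whole difficulty. The later works \cite{BSV,Vas26} rely on the same theorem, and we know of no proof that avoids global bifurcation theory.

We present such a proof. It has three ingredients. The first is the polynomial $F(c)=\det(i\diag(c)-A)$, whose positive zeros detect imaginary eigenvalues. By the argument principle, a change of stability forces a real polynomial $W$, built from $F$, to change sign. The second is that $W$ has degree at most two in each variable, and \emph{a quadratic that changes sign has only simple roots}. This produces a regular and nonresonant zero of $F$, so the degenerate situations that call for global theory can be avoided altogether. The third is the implicit function theorem, which turns such a zero into periodic orbits.

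The statement needs one correction. Taken literally, \eqref{eq:printed} also holds when eigenvalues merely touch the imaginary axis, and then the conclusion can fail. We prove the theorem whenever the eigenvalues on the axis cannot account for the difference in \eqref{eq:printed}. For hyperbolic $AD_1$ and $AD_2$ this is exactly \eqref{eq:printed}, and both criteria of \cite{Vas} follow unchanged. For every other pattern of change we give a counterexample.

Sections \ref{sec:rn} and \ref{sec:jac} fix the notation and the parameters. Section \ref{sec:la} finds the zero of $F$, and Section \ref{sec:main} deduces the main Theorem \ref{thm:main} and the two criteria. Section \ref{sec:ex} contains the counterexamples, and Section \ref{sec:concl} concludes. The proof of the main theorem consists of Lemma \ref{lem:stairs}, Proposition \ref{prop:zero}, and Lemma \ref{lem:ift}.

\section{Reaction networks}\label{sec:rn}

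Consider a network with species $X_1,\dots,X_n$ and finitely many reactions
\[
l:\qquad \sum_m Y_{ml}X_m\longrightarrow\sum_m \tilde Y_{ml}X_m ,
\]
with nonnegative integer coefficients. We call $Y$ the \emph{kinetic matrix} and $N=\tilde Y-Y$ the \emph{stoichiometric matrix}. Given rate constants $a_l>0$, the \emph{mass action system} for the concentrations $x$ is
\begin{equation}\label{eq:ma}
\dot x=N\mathbf r(x),\qquad r_l(x)=a_lx^{Y_l}:=a_l\prod_m x_m^{Y_{ml}} .
\end{equation}
A \emph{steady-state flux vector} is a vector $\mathbf v>0$ with $N\mathbf v=0$.

\section{Jacobian parametrization}\label{sec:jac}

Following Clarke \cite{Cla}, we fix such a vector $\mathbf v$ and take the steady state $c\in\R^n_{>0}$ as the parameter. Choose the rate constants $a_l=v_l/c^{Y_l}$ and substitute $x=\diag(c)\,y$. Then \eqref{eq:ma} becomes
\begin{equation}\label{eq:scaled}
\diag(c)\,\dot y=g(y):=N\diag(\mathbf v)\,\big(y^{Y_l}\big)_l .
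\end{equation}
The polynomial map $g$ does not depend on $c$. At $\one=(1,\dots,1)$ it satisfies
\[
g(\one)=0,\qquad g'(\one)=A:=N\diag(\mathbf v)Y^T .
\]
The Jacobian of \eqref{eq:ma} at $c$ is thus $AD$, with $D=\diag(c)^{-1}$.

\section{Linear algebra: inertia and regular zeros}\label{sec:la}

In this section $A$ is any invertible real $n\times n$ matrix. The \emph{inertia} $(\sigma^-,\sigma^+,\sigma^0)$ of a matrix counts, with multiplicity, its eigenvalues to the left of, to the right of, and on the imaginary axis. The matrix is \emph{stable} if $\sigma^-=n$, \emph{unstable} if $\sigma^+>0$, and \emph{hyperbolic} if $\sigma^0=0$.

\begin{definition}[Net change of stability]
The matrix $A$ admits a \emph{net change of stability} if there are positive diagonal matrices $D_1,D_2$ with
\begin{equation}\label{eq:net}
\sigma^-(AD_1)+\sigma^+(AD_2)>n .
\end{equation}
\end{definition}

Equivalently, $\sigma^+(AD_2)>\sigma^+(AD_1)+\sigma^0(AD_1)$. If both matrices are hyperbolic, this is \eqref{eq:printed}, up to exchanging $D_1$ and $D_2$. It also holds whenever $AD_1$ is stable and $AD_2$ is unstable.

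We study the polynomial
\[
F(c):=\det\big(i\diag(c)-A\big),\qquad c\in\R^n,
\]
a standard tool in the theory of $D$-stability \cite{JT,Kus}. It is \emph{multiaffine}, that is, of degree at most one in each variable.

\begin{definition}[Regular and nonresonant zeros]
A zero $c$ of $F$ is \emph{regular} if $\partial_1F(c),\dots,\partial_nF(c)$ span $\C$ over $\R$. It is \emph{nonresonant} if $F(kc)\ne0$ for all integers $k\geq2$.
\end{definition}

To exploit that $F$ is multiaffine, we move one coordinate at a time, as in the edge arguments of robust control \cite{BHL}.

\begin{lemma}\label{lem:stairs}
Let $B\subseteq\R^n$ be a product of open intervals and $E\subset\R^n$ a null set. Let $\varphi$ be a function on $B$ with $\varphi(p)\neq\varphi(q)$ for all $(p,q)$ in a nonempty open subset of $B\times B$. Then $\varphi$ takes different values at two points of $B\setminus E$ that differ in only one coordinate.
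\end{lemma}

\begin{proof}
For almost every such pair $(p,q)$, none of the points $(q_1,\dots,q_m,p_{m+1},\dots,p_n)$, $0\le m\le n$, lies in $E$. These points lead from $p$ to $q$, so $\varphi$ differs at two consecutive ones.
\end{proof}

The next proposition is the core of the paper. Factorizations and discriminants similar to those below appear, for a different purpose, in the work of Al Ahmadieh and Vinzant on principal minors \cite{AV}.

\begin{proposition}\label{prop:zero}
If $A$ admits a net change of stability, then $F$ has a regular nonresonant zero $c^*>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing a real factor.}
Write $F=RG$, where the real polynomial $R$ is a greatest common divisor of $\re F$ and $\im F$. Degrees add, so $R$ and $G$ are multiaffine in disjoint sets of variables. Neither vanishes at $0$, since $A$ is invertible. The top-degree part of $G$ divides $c_1\cdots c_n$ and is therefore a monomial. As $\re F$ is even, $\im F$ is odd, and $R(0)\neq0$, the polynomial $R$ is even. Hence $G(-c)=\overline{G(c)}$.

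Since $\re G$ and $\im G$ are coprime, the real zeros of $G$ form an algebraic set of dimension at most $n-2$; see \cite[Section 2.8]{BCR}. The lines joining these zeros to the origin thus fill a null set $E$.

\medskip
\emph{Step 2: a sign change.}
For $c>0$, let $s(c)$ be the value of $\sigma^--\sigma^+$ at $A\diag(c)^{-1}$. The eigenvalues of this matrix are the numbers $i\omega$ with $F(\omega c)=0$, $\omega\in\C$. So $s(c)$ is the number of roots $\omega$ above the real axis minus the number below it. The real factor $R(\omega c)$ contributes nothing to this difference. For $c\notin E$, the argument of $G(\omega c)$ therefore changes by $\pi s(c)$ as $\omega$ runs through $\R$, and by half as much along $[0,\infty)$.

Condition \eqref{eq:net} survives small changes of $D_1$ and $D_2$. It implies that the corresponding values of $s$ differ, because $2\sigma^--n\le s\le n-2\sigma^+$. Lemma \ref{lem:stairs} gives positive $p,q\notin E$ with $s(p)\ne s(q)$ that differ in only one coordinate, say the first. The curve
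\[
\rho(\omega):=G(\omega q)/G(\omega p),\qquad \omega\ge0,
\]
avoids $0$, starts at $1$, and tends to a positive limit. Its argument is analytic and changes by $\frac\pi2(s(q)-s(p))$, which must then be a nonzero multiple of $2\pi$. So $\rho$ crosses the negative real axis: at some $\omega_0>0$ we have $\rho(\omega_0)<0$, and $\im\rho$ changes sign there. Rescaling $p$ and $q$, we may assume $\omega_0=1$.

Write $G=\alpha+c_1\beta$, with $\alpha$ and $\beta$ independent of $c_1$, and put
\[
W:=\im(\overline\alpha\beta)=\im(\overline G\,\partial_1G).
\]
This real polynomial is independent of $c_1$ and has degree at most two in each other variable. Since $G(q)/G(p)<0$ and $G$ is affine on the segment $[p,q]$, it vanishes at a point $z$ of that segment, with $\beta(z)\neq0$ and $-\alpha(z)/\beta(z)=z_1>0$. Choose an open box $B\subset\R^n_{>0}$ around $z$ on which $\beta\ne0$ and $\re(-\alpha/\beta)>0$. The identity
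\[
\im\rho(\omega)=\omega\,(q_1-p_1)\,\frac{W(\omega z)}{|G(\omega p)|^2}
\]
shows that $W$ takes both signs on $B$.

\medskip
\emph{Step 3: the discriminant.}
The discriminant of $W$ as a quadratic in $c_m$ is
\[
\Delta_m:=(\partial_mW)^2-2W\,\partial_m^2W .
\]
It depends on neither $c_1$ nor $c_m$. Let $P$ be the product of $W$, $R$, and those $\Delta_m$ that are not identically zero. The points $c$ with $P(kc)=0$ for some integer $k\geq1$ form a null set. By Lemma \ref{lem:stairs}, $W$ has opposite signs at two points of $B$ that lie outside this set and differ only in one coordinate $j\neq1$. At these points $\Delta_j>0$, so $\Delta_j$ is one of the factors of $P$.

Between the two points lies a zero of $W$, where $-\alpha/\beta$ is real and hence positive. Replace the first coordinate of that zero by $-\alpha/\beta$. This gives $\xi>0$ with $G(\xi)=0$. We have moved only $c_1$ and $c_j$. These variables do not occur in $\Delta_j$. Nor do they occur in $R$, since $\partial_jW\not\equiv0$ shows that both occur in $G$. Consequently
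\begin{equation}\label{eq:generic}
R(k\xi)\neq0\quad\text{and}\quad\Delta_j(k\xi)\neq0\qquad\text{for all integers }k\ge1 .
\end{equation}

As $G(0)\neq0$, there is a largest integer $k\geq 1$ with $G(k\xi)=0$. By \eqref{eq:generic}, $c^*:=k\xi$ is a nonresonant zero of $F$. At $c^*$ we have $G=0$, hence $W=0$, and so
\[
\big(\im(\overline{\partial_jG}\,\partial_1G)\big)^2=(\partial_jW)^2=\Delta_j\neq0 .
\]
Thus $\partial_1F=R\,\partial_1G$ and $\partial_jF=R\,\partial_jG$ are linearly independent over $\R$ at $c^*$.
\end{proof}

\paragraph{Simple transverse crossings.}
Question $\mathbf Q^*$ of \cite{Vas} asks whether $D_1$ and $D_2$ can always be joined by a path along which a simple pair of eigenvalues crosses the imaginary axis transversely. The main theorem does not need the answer, but it is now at hand.

\begin{corollary}\label{cor:Q}
Under \eqref{eq:net}, there is a smooth path $D(t)$ of positive diagonal matrices from $D_1$ to $D_2$ along which an algebraically simple pair of eigenvalues of $AD(t)$ crosses the imaginary axis with nonzero speed.
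\end{corollary}

\begin{proof}
Near $c^*$ the zeros of $F$ are regular and form a manifold with tangent spaces $\ker F'(c)$. If $F'(c)c=0$ held on all of it, the radial vector field would be tangent to it. Then $F(\omega c^*)$ would vanish for all $\omega$ near $1$, contradicting $F(0)\ne0$. So $F'(c)c\neq0$ at some regular zero $c>0$. There $\omega=1$ is a simple root of $F(\omega c)$, and its derivatives $\partial_m\omega=-\partial_mF(c)/(F'(c)c)$ are not all real. Hence the real part of the simple eigenvalue $i\omega$ has nonzero derivative in some direction. Take any path that passes through $c$ in that direction.
\end{proof}

\section{Nonlinear dynamics: the theorem and the two criteria}\label{sec:main}

We first recall what Proposition \ref{prop:zero} replaces. Alexander and Yorke \cite{AY} and Chow, Mallet-Paret, and Yorke \cite{CMY} used topological invariants to obtain periodic orbits from multiple or resonant crossings. Fiedler \cite{Fie85} also allowed Hopf points that are not isolated. His approach goes through generic approximation, a parametrized Kupka--Smale theorem, an index for periodic orbits, and virtual periods; see the account in \cite[Section 3]{Fie19}.

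At a regular nonresonant zero, the usual proof of the local Hopf theorem \cite{CR} suffices. We include it, with $c$ in the role of both frequency and bifurcation parameter.

\begin{lemma}\label{lem:ift}
Let $A=g'(\one)$ be invertible and let $c^*>0$ be a regular nonresonant zero of $F$. Then \eqref{eq:scaled} has a positive nonstationary $2\pi$-periodic solution for some $c>0$.
\end{lemma}

\begin{proof}
Let $H^1$ and $L^2$ be the usual spaces of $2\pi$-periodic functions with values in $\R^n$. We seek $y=\one+\varepsilon w$, that is, a zero of
\[
\Phi(\varepsilon,c,w):=\diag(c)\,\dot w-\varepsilon^{-1}g(\one+\varepsilon w).
\]
The last term is a polynomial in $(\varepsilon,w)$, equal to $Aw$ at $\varepsilon=0$. Since $H^1$ embeds in the continuous functions, $\Phi:\R\times\R^n\times H^1\to L^2$ is smooth.

The linear operator $L=\Phi(0,c^*,\cdot)$ multiplies the $k$th Fourier coefficient by the matrix $M_k=ik\diag(c^*)-A$, of determinant $F(kc^*)$. For $k\neq\pm1$ this matrix is invertible, and $\|M_k^{-1}\|=O(1/|k|)$ for large $|k|$. The numbers $\partial_mF(c^*)=i(\adj M_1)_{mm}$ do not all vanish. So $M_1$ has rank $n-1$, and $\adj M_1=u\eta^T$ with nonzero vectors satisfying $M_1u=0$ and $\eta^TM_1=0$. The range of $L$ is therefore the kernel of
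\[
\ell:L^2\to\C,\qquad \ell(h)=\frac1{2\pi}\int_0^{2\pi}\eta^Th(t)\,e^{-it}\,dt .
\]
Put $w_0=ue^{it}+\overline ue^{-it}$. At the point $(0,c^*,w_0)$ we have $\Phi=0$ and
\[
\ell(\partial\Phi/\partial c_m)=i\,\eta_mu_m=\partial_mF(c^*).
\]
These numbers span $\C$ over $\R$, so the derivative of $\Phi$ with respect to $(c,w)$ is onto. The implicit function theorem, applied on the orthogonal complement of its kernel, gives zeros $(\varepsilon,c(\varepsilon),w(\varepsilon))$ with $(c(\varepsilon),w(\varepsilon))\to(c^*,w_0)$ as $\varepsilon\to0$. For small $\varepsilon\neq0$, we have $c(\varepsilon)>0$, and $\one+\varepsilon w(\varepsilon)$ is positive and nonconstant.
\end{proof}

\begin{theorem}\label{thm:main}
Consider a network with stoichiometric matrix $N$, kinetic matrix $Y$, and a steady-state flux vector $\mathbf v$. If $A=N\diag(\mathbf v)Y^T$ is invertible and admits a net change of stability, then the mass action system \eqref{eq:ma} has positive nonstationary periodic solutions for some choice of rate constants.
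\end{theorem}

\begin{proof}
Proposition \ref{prop:zero} and Lemma \ref{lem:ift} give $c>0$ and a positive nonstationary periodic solution $y$ of \eqref{eq:scaled}. Then $x=\diag(c)y$ solves \eqref{eq:ma} with $a_l=v_l/c^{Y_l}$.
\end{proof}

The assumption in \cite{Vas} that $N$ has full rank is implied by the invertibility of $A$. The two criteria \cite[Corollary 5.3]{Vas} follow by the same matrix arguments as there.

\begin{corollary}\label{cor:criteria}
System \eqref{eq:ma} has nonstationary periodic solutions for some rate constants in either of the following cases.
\begin{enumerate}
\item \textbf{Criterion I:} $A$ is stable and has a principal minor of some order $k$ with sign $(-1)^{k-1}$.
\item \textbf{Criterion II:} $A$ is unstable and has nested principal minors of orders $k=1,\dots,n$ with signs $(-1)^k$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $A$ is invertible, and it suffices to find a stable $AD_1$ and an unstable $AD_2$. In case I, the principal submatrix in question has a positive eigenvalue. Let $D_2$ have entries $1$ on its indices and $\delta$ elsewhere. Then $AD_2$ is unstable at $\delta=0$, hence for small $\delta>0$. In case II, the theorem of Fisher and Fuller \cite{FF} states that such nested minors make $AD_1$ stable for some positive diagonal $D_1$.
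\end{proof}

\section{Examples}\label{sec:ex}

The first example shows that \eqref{eq:net} cannot be replaced by \eqref{eq:printed}. The second uses it as a building block to show that \eqref{eq:net} is sharp.

\subsection{Example I: a change of inertia without oscillations}

Let $\mathbf\Gamma$ be the network
\[
\begin{aligned}
X_1&\underset{1}{\longrightarrow}2X_1, &\qquad X_1+X_2&\underset{2}{\longrightarrow}2X_2, &\qquad X_2+X_3&\underset{3}{\longrightarrow}2X_3,\\
X_1+X_4&\underset{4}{\longrightarrow}2X_4, & X_3+X_4&\underset{5}{\longrightarrow}2X_4, & 2X_4&\underset{6}{\longrightarrow}X_4 .
\end{aligned}
\]
Its mass action system is of Lotka--Volterra type:
\begin{equation}\label{eq:lv}
\begin{cases}
\dot x_1=x_1(a_1-a_2x_2-a_4x_4),\\
\dot x_2=x_2(a_2x_1-a_3x_3),\\
\dot x_3=x_3(a_3x_2-a_5x_4),\\
\dot x_4=x_4(a_4x_1+a_5x_3-a_6x_4).
\end{cases}
\end{equation}
Only $X_4$ is damped. A linear oscillation can escape the damping by cancellation, a mechanism known from sign stability \cite{JKD}. Here the nonlinear terms destroy the cancellation.

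\begin{proposition}\label{prop:counter}
The network $\mathbf\Gamma$ has a flux vector for which $A$ is invertible and \eqref{eq:printed} holds. Nevertheless, for all rate constants, every nonnegative periodic solution of \eqref{eq:lv} is stationary.
\end{proposition}

\begin{proof}
The flux vector $\mathbf v=(2,1,1,1,1,2)$ gives
\[
A=\begin{pmatrix}0&-1&0&-1\\1&0&-1&0\\0&1&0&-1\\1&0&1&-2\end{pmatrix},
\qquad \det(\lambda\operatorname{Id}-A)=(\lambda^2+2)(\lambda^2+2\lambda+2).
\]
So $A$ is invertible, with inertia $(2,0,2)$. Suppose $Au=\lambda\diag(c)u$ with $c>0$ and $u\neq0$. Then
\begin{equation}\label{eq:diss}
\re\lambda\cdot\sum_mc_m|u_m|^2=\re(\overline u^TAu)=-2|u_4|^2\le0 .
\end{equation}
If $\re\lambda=0$, then $u_4=0$, and the fourth row gives $u_3=-u_1$. The first and third rows give $\lambda c_1u_1=-u_2=\lambda c_3u_1$. For $c_1\neq c_3$ this forces $u=0$, a contradiction. Hence $A\diag(c)^{-1}$ has inertia $(4,0,0)$ for $c_1\ne c_3$, and \eqref{eq:printed} holds.

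Now write \eqref{eq:lv} as $\dot x_m=x_m(b+Kx)_m$. The matrix $K$ is skew-symmetric except for the entry $K_{44}=-a_6$. Let $x(t)\geq0$ be a periodic solution with time average $\mu$. Each component is either positive or identically zero. For the positive ones, averaging $\dot x_m/x_m$ gives $(b+K\mu)_m=0$. Volterra's function $V=\sum(x_m-\mu_m\log x_m)$, summed over these components, then satisfies
\[
\dot V=(x-\mu)^TK(x-\mu)=-a_6(x_4-\mu_4)^2 .
\]
By periodicity, $x_4$ is constant.

Assume first that $x>0$. The fourth equation shows that $a_4x_1+a_5x_3$ is constant. Moreover
\[
\dot x_1/x_1=-a_2(x_2-\mu_2),\qquad \dot x_3/x_3=a_3(x_2-\mu_2),
\]
so $x_1^{a_3}x_3^{a_2}$ is constant too. A line meets this strictly convex level curve in at most two points. Thus $x_1$ and $x_3$ are constant, and so is $x_2$.

If one of $x_1,x_2,x_3$ vanishes, then $x_2$ is monotone, hence constant. Then $x_1$ and $x_3$ are monotone, hence constant. Finally, $x_4$ cannot be the only vanishing component, since $x_3$ would increase strictly.
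\end{proof}

Thus Theorem 5.2 of \cite{Vas} fails if \eqref{eq:printed} is read literally, and so does the paraphrase of Fiedler's result in Theorem 5.1 there. Global Hopf theory itself is not affected, since its crossing numbers count net changes of the unstable dimension \cite[Section 3]{Fie19}. By \eqref{eq:diss}, no eigenvalue in this example ever crosses the axis, so $\mathbf Q^*$ also has a negative answer under \eqref{eq:printed} alone.

\subsection{Example II: the remaining changes of inertia}

Let $A$ be any invertible matrix, and write $(\sigma_\nu^-,\sigma_\nu^+,\sigma_\nu^0)$ for the inertia of $AD_\nu$, $\nu=1,2$. We call $(\sigma_1^0,\ \sigma_2^0,\ \sigma_2^+-\sigma_1^+)$ the \emph{pattern} of the change. It records the two inertias up to stable and unstable eigenvalues added to both. Conditions \eqref{eq:printed} and \eqref{eq:net} depend only on the pattern.

\begin{proposition}\label{prop:sharp}
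Suppose that \eqref{eq:printed} holds but \eqref{eq:net} fails for both orderings of $D_1,D_2$. Then the same pattern occurs in a network, with invertible $N\diag(\mathbf v)Y^T$, that has no nonstationary periodic solution for any rate constants.
\end{proposition}

\begin{proof}
Keep the reactants of $\mathbf\Gamma$ and replace $N$ by $-N$. This defines a network $\mathbf\Gamma'$ whose system is \eqref{eq:lv} in reversed time. It realizes the inertias $(0,4,0)$ and $(0,2,2)$.

Put $m^\pm=\max(\sigma_1^\pm,\sigma_2^\pm)$ and $m^0=n-m^--m^+$. The failure of \eqref{eq:net} gives $m^0\geq0$. Both $\sigma_\nu^0$ are even, and $(-1)^{\sigma_\nu^-}$ is the sign of $\det A$. So $\sigma_1^\pm-\sigma_2^\pm$ and $m^0$ are even. Take the disjoint union of
\begin{itemize}
\item $|\sigma_1^--\sigma_2^-|/2$ copies of $\mathbf\Gamma$, switching between $(4,0,0)$ and $(2,0,2)$;
\item $|\sigma_1^+-\sigma_2^+|/2$ copies of $\mathbf\Gamma'$, switching between $(0,4,0)$ and $(0,2,2)$;
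\item $m^0/2$ copies of $\mathbf\Gamma$, kept at $(2,0,2)$.
\end{itemize}
Orient the switches so as to reproduce $\sigma_2^\pm-\sigma_1^\pm$. At the endpoint $\nu$, the number of imaginary eigenvalues is $(m^--\sigma_\nu^-)+(m^+-\sigma_\nu^+)+m^0=\sigma_\nu^0$. By Proposition \ref{prop:counter}, no component can oscillate.
\end{proof}

\section{Conclusion}\label{sec:concl}

A net change of stability of $AD$ yields periodic orbits by a local argument. On a prescribed path from $D_1$ to $D_2$ the crossings may be multiple, resonant, or not isolated. With all entries of $D$ at our disposal, the multiaffine structure of the determinant always provides a regular nonresonant zero, where the implicit function theorem applies.

The hypothesis \eqref{eq:net} is the weakest sufficient condition on the pattern of the change. Under it, question $\mathbf Q^*$ has a positive answer. Our argument does not address the stability of the orbits, nor their continuation to large amplitude, for which global Hopf bifurcation remains the natural tool.

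\end{document}
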